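\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\kb}[2]{\vert #1\rangle\!\langle #2\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Extensive Hidden Quantum Memory:\\ How Much Can Markovian Statistics Conceal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless quantum dynamics, probed sharply in a fixed basis, gives statistics that are Markovian on every subset of times, with conditional probabilities that agree between subsets. Taranto, Elliott and Milz found Markovian statistics that require memory because they break one of these two conditions, and asked whether both together guarantee a memoryless model. We settle this question for every dimension $d\geq2$ and number of times $n$: they do if and only if $n\leq2$ or $(d,n)=(2,3)$. We then show that the concealed memory can be genuinely quantum and extensive. We give qubit statistics that satisfy both conditions and cost exactly $\fl{(n-3)/4}$ qubits of memory, even when classical memory is free. This is the largest possible cost among unbiased qubit statistics satisfying the conditions, and no qubit statistics at all cost more than $n-1$ qubits. The cost remains linear in $n$ at errors of order $n^{-2}$, and $\Omega(n^{1/5})$ qubits can be necessary at any fixed total variation error below one.
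\end{abstract}

Most working models of open quantum systems assume that the environment forgets. Multi-time probabilities then follow from a sequence of independent channels through the quantum regression formula~\cite{Lax}. Testing this assumption in full takes a tomographically complete set of interventions~\cite{Pollock}, whereas many experiments can only measure one observable and choose when to do so. It is therefore important to know what such experiments say about memory.

Taranto, Elliott and Milz~\cite{TEM} identified two signatures of memoryless dynamics in this setting. The statistics on every subset of times are Markovian, and the conditional probabilities obtained from different subsets are compatible. They constructed two four-time qubit processes that look Markovian when probed at all times but each lack one signature, and called the effect \emph{hidden quantum memory}. They left open whether statistics with both signatures always admit a memoryless model. Their examples also leave open the size and nature of the memory, since both can be run with one classical bit in the environment.

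Later work has approached these issues with other data or other notions of memory. Departures from the regression formula have been quantified relative to the reduced dynamical map~\cite{Luppi}, and memoryless two-time statistics have been characterised for several measurement bases~\cite{Hayashi}. Quantum memory can be separated from classical memory using process tensors, dynamical maps or variable instruments~\cite{Giarmatzi,Hierarchy,Backer,Santos,Beyer}. The environment dimension can be bounded by experiments that reset the system~\cite{Vieira,Wang}, although these bounds also count classical memory. To our knowledge, none of these results decides whether any memory is needed once both signatures are present.

This leads to our question: \emph{How much memory, and of what kind, can be necessary for statistics that are Markovian and compatible on all subsets of times?} We first determine exactly when a memoryless model is guaranteed (Thm.~\ref{thm:class}). We then exhibit statistics whose quantum memory dimension grows exponentially with the number of times, however much classical memory is available (Thm.~\ref{thm:cost}). Finally, we show that this growth is optimal (Thm.~\ref{thm:opt}) and that the effect survives errors (Thm.~\ref{thm:robust}).

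Our main example uses anticommuting observables. Tsirelson used them to realise Bell correlations and to force large dimension~\cite{Tsirelson}, with robust versions in Refs.~\cite{Slofstra,Ostrev}, and they are also known to realise two-time correlators~\cite{Fritz,Budroni}. Our entropy estimate is in the spirit of Nayak's bound on random access codes~\cite{Nayak}. What is new is that the choice of whether or not to measure one qubit observable forces the whole algebra into the system and its memory, while every record remains a Markov chain.

\section{Framework}

A $d$-level system $S$ is available at times $t_1<\dots<t_n$, which we label by $[n]:=\{1,\dots,n\}$. An experiment is a subset $\Gamma\subseteq[n]$. At the times in $\Gamma$ the system is measured in a fixed basis, with outcome $x$ acting as $\mathcal{P}^x[\bullet]=\kb{x}{x}\bullet\kb{x}{x}$. At the other times it is left alone. The \emph{statistics} is the collection of outcome distributions $\{\Pp_\Gamma\}_{\Gamma\subseteq[n]}$, and $\av{\bullet}_\Gamma$ denotes an average under $\Pp_\Gamma$. For a qubit we write $s=(-1)^x$, so the measured observable is $\sigma_z$.

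By the chain rule, the two conditions of Ref.~\cite{TEM} combine into the following one.

\begin{defn}\label{def:cm}
A statistics is \emph{compatible Markovian} if there are probability vectors $p_j$ and stochastic matrices $T_{j:i}$, for $i<j$, such that for every $\Gamma=\{j_1<\dots<j_k\}$,
\begin{equation}\label{eq:cm}
\Pp_\Gamma(x_{j_k},\dots,x_{j_1})=p_{j_1}(x_{j_1})\prod_{l=1}^{k-1}T_{j_{l+1}:j_l}(x_{j_{l+1}}|x_{j_l}).
\end{equation}
\end{defn}

Since measurements are invasive, the matrices $T_{j:i}$ need not obey the Chapman--Kolmogorov equation. To quantify memory, we split the environment into a quantum and a classical part.

\begin{defn}\label{def:dyn}
Let $Q$ be a $D$-level system and $K$ a register of arbitrary finite size. A \emph{dynamics with quantum memory dimension $D$} consists of an initial state on $SQK$ that is block diagonal in a fixed basis of $K$, and channels $\Lambda_{j+1:j}$ on $SQK$ that end by completely dephasing $K$ in that basis. It is \emph{memoryless} if both $Q$ and $K$ are trivial.
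\end{defn}

Probabilities are obtained by inserting the maps $\mathcal{P}^{x_j}$, $j\in\Gamma$, between the channels and taking the trace. We call a statistics \emph{quantum} if some dynamics produces it. Its \emph{quantum memory cost} is the least $\log_2D$ among such dynamics. Cost zero means that classical memory, in the sense of Refs.~\cite{Giarmatzi,Hierarchy}, is enough. The channels may depend on time and use arbitrary ancillas, so we only count what the environment holds at the probing times.

Purifying the state and dilating the channels puts any dynamics in the Heisenberg form
\begin{equation}\label{eq:dil}
\Pp_\Gamma(x_{j_k},\dots,x_{j_1})=\big\|\Pi_{j_k}^{x_{j_k}}\cdots\Pi_{j_1}^{x_{j_1}}\psi\big\|^2,\qquad \Pi_j^x=U_j^\dagger(\kb{x}{x}\otimes\id)U_j,
\end{equation}
with a unit vector $\psi$ and unitaries $U_j$. For a qubit we set $Z_j:=\Pi_j^0-\Pi_j^1$.

\section{Compatibility \& Memorylessness}

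Every memoryless dynamics gives compatible Markovian statistics~\cite[Lem.~2]{TEM}. The converse holds only in the smallest cases.

\begin{thm}\label{thm:class}
Let $d\geq2$. Every compatible Markovian quantum statistics of a $d$-level system on $n$ times has a memoryless model if and only if $n\leq2$ or $(d,n)=(2,3)$.
\end{thm}

\begin{proof}
The memoryless models are constructed in App.~\ref{app:class}. For the other direction it suffices to treat $n=3$ with $d\geq3$, and $n=4$ with $d=2$. Further times can be appended by resetting the system to $\ket0$.

Both examples use the same circuit. The environment stores a uniformly random bit $\lambda$, and the system is in $\ket\lambda$ at $t_1$. It is reset to $\ket+=(\ket0+\ket1)/\sqrt2$ for $t_2$. Between $t_2$ and $t_3$, the dynamics measures $\sigma_x$ on the first two levels, obtains $r=\pm1$, and prepares a state $\tau+r\Theta_\lambda$ specified below. If $t_2$ is skipped, then $r=+1$. If $t_2$ is probed, then $r$ is uniform and independent of $\lambda$ and $x_2$, so the state at $t_3$ is $\tau$ whatever happened earlier. The statistics up to $t_3$ is thus compatible Markovian.

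In a memoryless model, the state $\Lambda_{2:1}[\kb\lambda\lambda]$ must be supported on the first two levels. Let $\vec r_\lambda$ be its Bloch vector.

\emph{Three times, $d\geq3$.} On the first three levels take
\begin{equation}
\tau=\tfrac13\operatorname{diag}(1,1,1),\qquad\Theta_0=\tfrac13\operatorname{diag}(1,-1,0),\qquad\Theta_1=\tfrac13\operatorname{diag}(0,1,-1).
\end{equation}
For $z=0,1$, the effect $\Lambda_{3:2}^\dagger[\kb zz]$ compressed to the first two levels has both diagonal entries $1/3$. It therefore equals $\frac13(\id+\vec v_z\cdot\vec\sigma)$ with $|\vec v_z|\leq1$. Now skip $t_2$. The data for $x_1=0$ give $\vec v_0\cdot\vec r_0=1$ and $\vec v_1\cdot\vec r_0=-1$, which forces $\vec v_1=-\vec v_0$. The data for $x_1=1$ give $\vec v_0\cdot\vec r_1=0$ and $\vec v_1\cdot\vec r_1=1$, a contradiction.

\emph{Four times, $d=2$.} Take
\begin{equation}
\tau=\tfrac12\big(\id+\tfrac35\sigma_z\big),\qquad\Theta_0=\tfrac25\sigma_x,\qquad\Theta_1=\tfrac15\sigma_z,
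\end{equation}
and apply a Hadamard gate between $t_3$ and $t_4$. The environment plays no part in this last step, so the statistics stays compatible Markovian.

After a measurement at $t_3$, the outcome $s_4$ is uniform. In a memoryless model, the contraction $O=\Lambda_{4:3}^\dagger[\sigma_z]$ thus has zero diagonal and anticommutes with $\sigma_z$. It follows that $O_\pm:=\Lambda_{3:2}^\dagger[\frac35\sigma_z\pm\frac45O]$ have norm at most one. Their diagonal entries are fixed by $\tau$ to be $9/25$, so
\begin{equation}
O_\pm=\tfrac9{25}\id+\tfrac{16}{25}\,\vec v_\pm\cdot\vec\sigma,\qquad|\vec v_\pm|\leq1.
\end{equation}
Given $x_1=0$ and no intermediate measurement, $s_3$ has mean $3/5$ and $s_4$ has mean $4/5$. Hence $\vec v_\pm\cdot\vec r_0=\pm1$ and $\vec v_-=-\vec v_+$. Adding $O_+$ and $O_-$ gives $\Lambda_{3:2}^\dagger[\sigma_z]=\frac35\id$. But when $x_1=1$ and $t_2$ is skipped, $s_3=1$ with certainty.
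\end{proof}

This answers the question of Ref.~\cite{TEM} with a process of the same size as the ones considered there. The memory is still a single classical bit, so we next ask: \emph{Does classical memory always suffice for compatible Markovian statistics?}

\section{Extensive Hidden Quantum Memory}

We use the standard fact that $r$ pairwise anticommuting Hermitian unitaries exist in dimension $2^{\fl{r/2}}$ and in no smaller dimension. Measuring their linear combinations in sequence gives a family of compatible Markovian statistics (see App.~\ref{app:cliff}).

\begin{lem}\label{lem:cliff}
Let $u_1,\dots,u_n\in\mathbb{R}^r$ be unit vectors, $r\geq2$. The statistics~\eqref{eq:cm} with
\begin{equation}\label{eq:vec}
p_j(s)=\tfrac12,\qquad T_{j:i}(s'|s)=\tfrac12(1+ss'\,u_i\cdot u_j)
\end{equation}
is produced by a unitary dynamics of a qubit and a memory of dimension $D=2^{\fl{r/2}-1}$.
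\end{lem}

Our example lets the vectors cycle through an orthonormal basis of $\mathbb{R}^m$.

\begin{defn}\label{def:echo}
In the \emph{echo statistics of period $m\geq2$}, a measurement repeats the most recent outcome if that outcome was obtained a multiple of $m$ steps earlier. Every other measurement gives a fresh fair coin.
\end{defn}

An experimenter who measures at all times sees independent fair coins. An echo appears only across an unobserved interval, and one look in between destroys it. To turn this behaviour into a bound, define for any qubit statistics on $n\geq2m-1$ times
\begin{equation}\label{eq:f}
f_i:=\sum_{J\subseteq\{i+1,\dots,m\}}(-1)^{|J|}\av{s_is_{m+i}}_{[i]\cup J\cup\{m+i\}}\quad(1\leq i<m),\qquad
\eta:=\frac1{2m}\sum_{i=1}^{m-1}(1-f_i).
\end{equation}
Let $h$ be the binary entropy in bits. We prove the following in App.~\ref{app:entropy}.

\begin{lem}\label{lem:entropy}
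Every qubit dynamics has $\eta\geq0$. If $\eta\leq1/2$, its quantum memory dimension obeys
\begin{equation}\label{eq:entropy}
\log_2D\geq\fl{m/2}-1-m\,h(\eta).
\end{equation}
\end{lem}

The idea is to imagine the first $m$ measurements being recorded coherently by $m$ pointer qubits. Then $f_i$ is a correlation between $SQK$ at time $t_m$ and the $i$th of $m$ anticommuting pointer observables. Predicting all of these well takes entanglement with the pointers, which $K$ cannot supply. The pointers appear only in the proof, as Eq.~\eqref{eq:f} involves only observed quantities.

\begin{thm}\label{thm:cost}
For $n\geq2m-1$, the echo statistics of period $m$ has quantum memory cost exactly $\fl{m/2}-1$. In particular, for every $n\geq3$ there is a compatible Markovian qubit statistics on $n$ times with quantum memory cost exactly $\fl{(n-3)/4}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:cliff} gives the upper bound. In Eq.~\eqref{eq:f}, the term $J=\emptyset$ equals one. For $J\neq\emptyset$, the measurement preceding $t_{m+i}$ lies between $1$ and $m-1$ steps earlier, so $s_{m+i}$ is a fresh coin and the term vanishes. Thus $\eta=0$, and Lem.~\ref{lem:entropy} gives the lower bound. For the last claim take $m=\fl{(n+1)/2}$.
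\end{proof}

Classical memory thus fails already at seven times. In this case ($m=4$), App.~\ref{app:entropy} also gives an inequality of Leggett--Garg type~\cite{LG}: every qubit dynamics with only classical memory obeys
\begin{equation}\label{eq:LG}
f_1+f_2+f_3\leq2\sqrt3-1\approx2.46,
\end{equation}
whereas the echo statistics attains $3$.

\emph{Can other statistics conceal more?} Call a qubit statistics \emph{unbiased} if each single outcome is uniformly distributed in every experiment. If it is also compatible Markovian, then $p_j(s)=1/2$ and $T_{j:i}(s'|s)=\frac12(1+ss'C_{ij})$ for a real symmetric matrix $C$ with unit diagonal. In this class the echo statistics is exactly optimal.

\begin{thm}\label{thm:opt}
(i) An unbiased compatible Markovian qubit statistics on $n\geq3$ times is quantum if and only if $C\geq0$. Its quantum memory cost is then at most $\fl{(n-3)/4}$.

(ii) Every quantum statistics of a $d$-level system on $n$ times has quantum memory cost at most $(n-1)\log_2d$.
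\end{thm}

\begin{proof}
(i) In the form~\eqref{eq:dil}, $C_{ij}=\operatorname{Re}\av{Z_i\psi|Z_j\psi}$, so $C\geq0$, as in Refs.~\cite{Fritz,Budroni}. Conversely, let $C_{ij}=u_i\cdot u_j$ for real unit vectors $u_j$. Let $P_j$ project onto the span of $u_1,\dots,u_j$, and put $\mathcal{V}_j:=\operatorname{span}\{P_ju_k:k\geq j\}$. Then $u_j\in\mathcal{V}_j$, $P_j\mathcal{V}_{j+1}\subseteq\mathcal{V}_j$, and
\begin{equation}
\dim\mathcal{V}_j\leq\min(j,n-j+1)\leq r:=\fl{(n+1)/2}.
\end{equation}
Fix a unit vector $e\in\mathbb{R}^r$ and isometries $\iota_j:\mathcal{V}_j\to\mathbb{R}^r$ with $\iota_ju_j=e$. The contractions $M_j:=\iota_jP_j\iota_{j+1}^{\mathsf T}$ satisfy
\begin{equation}
C_{ij}=u_i\cdot P_iP_{i+1}\cdots P_{j-1}u_j=e\cdot M_i\cdots M_{j-1}e\qquad(i<j).
\end{equation}
Write each singular value of $M_j$ as the mean of a random sign. This expresses $M_j$ as the mean of a random orthogonal matrix $O_j$ with finitely many values. Draw the $O_j$ independently, store them in $K$, and run Lem.~\ref{lem:cliff} with the vectors $\tilde u_j=O_1\cdots O_{j-1}e$.

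We have $\tilde u_i\cdot\tilde u_j=e\cdot O_i\cdots O_{j-1}e$, so different factors in Eq.~\eqref{eq:cm} depend on disjoint sets of the $O_j$. The average of the product is therefore the product of the averages, which is the desired statistics. The cost is at most $\fl{r/2}-1=\fl{(n-3)/4}$.

(ii) Consider a unitary dilation in the Schr\"odinger picture. Let $\mathcal{L}_j$ be the span of the at most $d^j$ vectors obtained by measuring at all of $t_1,\dots,t_j$. The identity is the sum of the projectors, so $\mathcal{L}_j$ contains every vector that occurs just before or after $t_j$ in any experiment. Each spanning vector is a product of system and environment vectors. Hence $\mathcal{L}_j\subseteq\mathbb{C}^d\otimes E_j$ for some $E_j$ with $\dim E_j\leq d^j$. The evolution maps $\mathcal{L}_j$ isometrically into $\mathcal{L}_{j+1}$, and this map extends to a channel from $\mathbb{C}^d\otimes E_j$ to $\mathbb{C}^d\otimes E_{j+1}$. Since $E_n$ can be discarded, $D=d^{n-1}$ suffices.
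\end{proof}

\section{Robustness}

Equation~\eqref{eq:f} has exponentially many terms, so it does not directly tolerate much error. \emph{Is the memory still needed for an approximate model?} For $n\geq2m$ and $1\leq i<j\leq m$, consider the echo of $s_j$ without and with one intermediate look,
\begin{equation}
c_j:=\av{s_js_{m+j}}_{[j]\cup\{m+j\}},\qquad c_{ij}:=\av{s_js_{m+j}}_{[j]\cup\{m+i,m+j\}},
\end{equation}
where $c_j$ is also defined for $j=1$. Set
\begin{equation}\label{eq:W}
W:=\sum_{j=1}^mj\,(1-c_j)+\sum_{i<j}c_{ij}.
\end{equation}
This witness uses only $m(m+1)/2$ experiments and vanishes on the echo statistics. It nevertheless controls $\eta$ (see App.~\ref{app:robust}).

\begin{lem}\label{lem:W}
Every qubit dynamics on $n\geq2m$ times satisfies $\eta\leq W$.
\end{lem}

We say that a dynamics reproduces a statistics with \emph{error} $\varepsilon$ if the total variation distance between the two is at most $\varepsilon$ for every $\Gamma$. The statistics of the approximating dynamics need not be Markovian.

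\begin{thm}\label{thm:robust}
Suppose that a dynamics with quantum memory dimension $D$ reproduces the echo statistics of period $m$ on $n\geq2m$ times with error $\varepsilon$.

(i) For every integer $2\leq k\leq m$ with $k^2\varepsilon\leq1/4$,
\begin{equation}
\log_2D\geq\fl{k/2}-1-k\,h(2k^2\varepsilon).
\end{equation}

(ii) If $m$ is even and $\log_2D\leq m/4-1$, then
\begin{equation}
\varepsilon\geq1-2\exp\!\Big(-\frac{\fl{n/(2m)}}{11250\,m^4}\Big).
\end{equation}
\end{thm}

\begin{proof}
(i) Keep only the times $1,\dots,k$ and $m+1,\dots,m+k$. Composing channels gives a dynamics with the same $D$ that approximates the echo statistics of period $k$. Each correlator is off by at most $2\varepsilon$, and the absolute values of their coefficients in Eq.~\eqref{eq:W} sum to $k^2$. Thus $W\leq2k^2\varepsilon$, and Lems.~\ref{lem:entropy} and~\ref{lem:W} apply.

(ii) Since $h(1/25)<1/4$, the same lemmas show that \emph{every} dynamics on $2m$ times with this $D$ has $W>1/25$. Take $L=\fl{n/(2m)}$ consecutive blocks of $2m$ times. In each block, independently draw $(i,j)\in[m]^2$ uniformly at random. If $i<j$, perform the experiment defining $c_{ij}$ and score $s_js_{m+j}$. Otherwise perform the one defining $c_i$ and score $1-s_is_{m+i}$. The score lies in $[-1,2]$ and has mean $W/m^2$.

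Condition on all draws and outcomes of earlier blocks. For the echo statistics the mean score is still zero. For the approximating dynamics, conditioning only changes the initial state of the block, so the mean exceeds $g:=1/(25m^2)$. Now apply the Azuma--Hoeffding inequality~\cite{Hoeffding,Azuma} to the event that the total score is at least $Lg/2$. Its probability is at most $e^{-Lg^2/18}$ in the first case and at least $1-e^{-Lg^2/18}$ in the second. For some fixed sequence of draws, and hence some $\Gamma$, the two probabilities differ by at least $1-2e^{-Lg^2/18}$.
\end{proof}

With $k=m=\fl{n/2}$, part (i) shows that $\Omega(n)$ qubits are needed whenever $\varepsilon\leq1/(50m^2)$. For any fixed $\varepsilon<1$, choose the largest even $m$ with $\fl{n/(2m)}>11250\,m^4\ln[2/(1-\varepsilon)]$. Part (ii) then shows that $\Omega(n^{1/5})$ qubits are needed.

\section{Conclusions}

Markovianity and compatibility on all subsets of times guarantee a memoryless model only for at most two times, or for three times on a qubit. They do not even limit the order of growth of the memory. The echo statistics meets both conditions and needs a number of memory qubits proportional to its duration, which is the fastest growth that any qubit statistics allows.

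Statistics of the form~\eqref{eq:vec} arise in familiar systems. In an open Ising chain with couplings $\sigma_z\sigma_z$ and fields $\sigma_x$, the operator $\sigma_z$ of the end spin is a Majorana operator, and it evolves into a real linear combination of Majorana operators. At infinite temperature, the calculation in App.~\ref{app:cliff} shows that its statistics is compatible Markovian for any couplings and any probing times, although the chain never dissipates information.

As in Ref.~\cite{TEM}, our results assume sharp measurements on a system of known dimension. Theorem~\ref{thm:robust} allows errors in the statistics but keeps this assumption. Some such assumption is necessary: an environment that is told when measurements occur can produce the echo by storing the last outcome and its time modulo $m$. The cost arises because the environment can learn of a measurement only through the disturbance of the qubit.

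Two quantitative questions remain open. For compatible Markovian qubit statistics that may be biased, we have only placed the largest cost between $\fl{(n-3)/4}$ and $n-1$. We also do not know whether the exponent $1/5$ at constant error is optimal.

\appendix

\section{Compatibility and Memorylessness}\label{app:class}

We construct the memoryless models of Thm.~\ref{thm:class}. The case $n=1$ is trivial.

\subsection{Two Times}

Start from Eq.~\eqref{eq:dil}. Define an isometry $V$ on $\mathbb{C}^d$ by $V\ket x=\Pi_1^x\psi/\sqrt{p_1(x)}$. If $p_1(x)=0$, let $V\ket x$ be any unit vector in the range of $\Pi_1^x$. The state $\ket\phi=\sum_x\sqrt{p_1(x)}\ket x$ satisfies $V\ket\phi=\psi$ and $V\kb xx\phi\rangle=\Pi_1^x\psi$. The initial state $\ket\phi$ and the channel
\begin{equation}
\Lambda_{2:1}[\rho]=\sum_y\tr[V^\dagger\Pi_2^yV\rho]\,\kb yy
\end{equation}
therefore reproduce every experiment.

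\subsection{Three Times on a Qubit}

If $p_1$ is deterministic, measuring at $t_1$ does not change $\psi$. We then use the two-time model for $t_2,t_3$ and let $\Lambda_{2:1}$ prepare its initial state. So assume $p_1(0),p_1(1)>0$.

Keep $V$ and $\ket\phi$ as above. Skipping $t_1$, or obtaining $0$ or $1$ there, corresponds to one of the real vectors
\begin{equation}\label{eq:three}
\ket v\in\big\{\ket\phi,\ \sqrt{p_1(0)}\ket0,\ \sqrt{p_1(1)}\ket1\big\}.
\end{equation}
For $z=0,1$, let $X^z$ be the $4\times4$ matrix with $2\times2$ blocks
\begin{equation}
X^z_{yy'}:=\operatorname{Re}\big(V^\dagger\Pi_2^y\Pi_3^z\Pi_2^{y'}V\big),
\end{equation}
where the real part is taken entrywise. It is the average of a positive semidefinite matrix and its complex conjugate, so $X^z\geq0$. Moreover, $X^0+X^1=F_0\oplus F_1$, where $F_y=\operatorname{Re}(V^\dagger\Pi_2^yV)$ and $F_0+F_1=\id$. In particular, $X^1_{01}=-X^0_{01}$.

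The joint probability of $v$ followed by outcomes $y,z$ is $\bra vX^z_{yy}\ket v$. With $t_2$ skipped, it is $\sum_{y,y'}\bra vX^z_{yy'}\ket v$. Experiments that skip $t_3$ follow by summing over $z$.

Write $T=T_{3:2}$. Definition~\ref{def:cm} gives $\bra vX^z_{yy}\ket v=T(z|y)\bra vF_y\ket v$ for all three vectors~\eqref{eq:three}. These three expectation values determine a real symmetric $2\times2$ matrix, so
\begin{equation}
X^z_{yy}=T(z|y)F_y.
\end{equation}

Let $w=\min_z\sqrt{T(z|0)T(z|1)}$, attained at $z_*$. If $w>0$, multiply $X^{z_*}$ on both sides by $T(z_*|0)^{-1/2}\id\oplus(-1)^{z_*}T(z_*|1)^{-1/2}\id$. This gives
\begin{equation}
\Omega:=\begin{pmatrix}F_0&X^0_{01}/w\\X^0_{10}/w&F_1\end{pmatrix}\geq0.
\end{equation}
If $w=0$, a diagonal block of $X^{z_*}$ vanishes, and positivity forces $X^0_{01}=0$. In that case set $\Omega:=F_0\oplus F_1$.

By Choi's theorem~\cite{Choi}, $\Lambda_{2:1}^\dagger[\kb y{y'}]:=\Omega_{yy'}$ defines a unital completely positive map, so $\Lambda_{2:1}$ is a channel. The matrices
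\begin{equation}
E_z:=\begin{pmatrix}T(z|0)&(-1)^zw\\(-1)^zw&T(z|1)\end{pmatrix}
\end{equation}
are positive semidefinite and sum to $\id$, so $\Lambda_{3:2}[\rho]:=\sum_z\tr[E_z\rho]\kb zz$ is a channel too. Finally,
\begin{equation}
\Lambda_{2:1}^\dagger\big[\mathcal{P}^y[E_z]\big]=X^z_{yy},\qquad\Lambda_{2:1}^\dagger[E_z]=\sum_{y,y'}X^z_{yy'}.
\end{equation}
With initial state $\ket\phi$, these channels reproduce every experiment. \qed

\section{Extensive Hidden Quantum Memory}

\subsection{Realisation: Proof of Lemma~\ref{lem:cliff}}\label{app:cliff}

Let $\gamma_1,\dots,\gamma_r$ be anticommuting Hermitian unitaries in dimension $N=2^{\fl{r/2}}$. Put $\gamma(u)=\sum_au^{(a)}\gamma_a$, so that $\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2(u\cdot v)\id$. Each $\gamma(u_j)$ is a Hermitian unitary. It is traceless because it anticommutes with $\gamma(v)$ for any unit vector $v\perp u_j$. Hence $\gamma(u_j)=U_j^\dagger(\sigma_z\otimes\id_{N/2})U_j$ for some unitary $U_j$.

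Take the initial state $\id/N$ and apply $U_{j+1}U_j^\dagger$ between $t_j$ and $t_{j+1}$. Labelled by signs, the Heisenberg projectors are $\Pi_j^s=\frac12[\id+s\gamma(u_j)]$. Decompose $u_i=(u_i\cdot u_j)u_j+v$ with $v\perp u_j$. Since $\gamma(v)$ anticommutes with $\gamma(u_j)$, we have $\Pi_j^{s'}\gamma(v)\Pi_j^{s'}=0$, and so
\begin{equation}
\Pi_j^{s'}\Pi_i^s\Pi_j^{s'}=\tfrac12(1+ss'\,u_i\cdot u_j)\,\Pi_j^{s'}.
\end{equation}
Apply this identity from the centre outwards in $\Pp_\Gamma=\frac1N\tr[\Pi_{j_k}^{s_{j_k}}\cdots\Pi_{j_1}^{s_{j_1}}\cdots\Pi_{j_k}^{s_{j_k}}]$, and use $\tr\Pi_{j_k}^{s_{j_k}}=N/2$. The result is Eq.~\eqref{eq:cm} with the data~\eqref{eq:vec}. \qed

\subsection{Memory Bound: Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

\emph{Pointer qubits.} Take any qubit dynamics. At each time $t_j$, $j\leq m$, let a fresh pointer qubit in the state $\ket+$ control a $\sigma_z$ gate on $S$. Tracing that pointer against $\id$, $\sigma_x$ or $\sigma_z$ applies to $S$ the respective map
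\begin{equation}\label{eq:pointer}
\tfrac12(\rho+\sigma_z\rho\sigma_z)=\Delta[\rho],\qquad
\tfrac12(\sigma_z\rho+\rho\sigma_z)=(\mathcal{P}^0-\mathcal{P}^1)[\rho],\qquad
\tfrac12(\rho-\sigma_z\rho\sigma_z)=\rho-\Delta[\rho].
\end{equation}
Here $\Delta=\mathcal{P}^0+\mathcal{P}^1$ is a measurement whose outcome is ignored. Let $\omega$ be the state of the pointers and $SQK$ just after $t_m$. The pointer observables
\begin{equation}
G_i:=\sigma_x^{(i)}\sigma_z^{(i+1)}\cdots\sigma_z^{(m)},\qquad i\in[m],
\end{equation}
are pairwise anticommuting Hermitian unitaries. Define Hermitian contractions on $SQK$ by $\hat B_i:=\Lambda_{m+1:m}^\dagger\cdots\Lambda_{m+i:m+i-1}^\dagger[\sigma_z\otimes\id]$ for $i<m$, and $\hat B_m:=\sigma_z\otimes\id$.

By Eq.~\eqref{eq:pointer}, tracing against $G_i$ applies $\Delta$ at the times before $t_i$, the signed measurement at $t_i$, and the identity minus $\Delta$ at $t_{i+1},\dots,t_m$. Expanding these last factors gives
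\begin{equation}\label{eq:fG}
\tr[\omega\,G_i\otimes\hat B_i]=f_i\quad(i<m),\qquad\tr[\omega\,G_m\otimes\hat B_m]=1.
\end{equation}
Thus $f_i\leq1$ and $\eta\geq0$, and the $m$ expectation values sum to $m(1-2\eta)$.

\emph{Removing the classical register.} The state $\omega$ is block diagonal in $K$. So for some value $k$ of $K$, there is a pure state $\Psi$ of the pointers and $SQ$ such that
\begin{equation}\label{eq:sumg}
\sum_{i=1}^mg_i\geq m(1-2\eta),\qquad g_i:=\bra\Psi G_i\otimes B_i\ket\Psi,
\end{equation}
where $B_i=\bra k\hat B_i\ket k$ acts on $SQ$. The sum is linear in each $B_i$, and Hermitian contractions are mixtures of Hermitian unitaries. We may therefore take every $B_i$ to be a Hermitian unitary while keeping Eq.~\eqref{eq:sumg}. The pointer marginal $\varrho_0$ of $\Psi$ has rank at most $2D$, so its von Neumann entropy obeys $H(\varrho_0)\leq1+\log_2D$.

\emph{Entropy.} Let $\mathcal{E}_i[\varrho]=\frac12(\varrho+G_i\varrho G_i)$ and $\varrho_i=\mathcal{E}_i[\varrho_{i-1}]$. The difference $H(\varrho_i)-H(\varrho_{i-1})$ is the Holevo quantity of the equiprobable pair $\{\varrho_{i-1},G_i\varrho_{i-1}G_i\}$. Conjugations by different $G_i$ commute. This pair is hence the image of the pure states $\{\Psi,(G_i\otimes B_i)\Psi\}$ under the channel $\mathcal{E}_{i-1}\cdots\mathcal{E}_1\tr_{SQ}$.

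The two pure states have overlap $g_i$ and Holevo quantity $h(\frac{1-g_i}2)$. Channels cannot increase relative entropy~\cite{Lindblad}, and so cannot increase the Holevo quantity. Summing over $i$ gives
\begin{equation}
H(\varrho_m)-H(\varrho_0)\leq\sum_{i=1}^mh\Big(\frac{1-g_i}2\Big)\leq m\,h(\eta),
\end{equation}
where we used Eq.~\eqref{eq:sumg}, the concavity of $h$, and its monotonicity on $[0,1/2]$.

The state $\varrho_m$ commutes with every $G_i$. Each of its eigenspaces thus carries $m$ anticommuting Hermitian unitaries and has dimension at least $2^{\fl{m/2}}$. All its eigenvalues are therefore at most $2^{-\fl{m/2}}$, and $H(\varrho_m)\geq\fl{m/2}$. Combining the three entropy bounds proves Eq.~\eqref{eq:entropy}. \qed

\medskip
\emph{Proof of Eq.~\eqref{eq:LG}.} For $D=1$, each $B_i$ in Eq.~\eqref{eq:sumg} is either $\pm\id$ or $\vec b_i\cdot\vec\sigma$ with $|\vec b_i|=1$. Suppose $l$ of them are of the first kind, and split $\sum_iG_i\otimes B_i=Y_0+Y_1$ accordingly. Then $Y_0^2=l\,\id$, and $Y_0$ anticommutes with $Y_1$. Also $Y_1=\sum_{a=1}^3(\sum_ib_i^{(a)}G_i)\otimes\sigma_a$, so
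\begin{equation}
\|Y_1\|\leq\sum_{a=1}^3\Big(\sum_i(b_i^{(a)})^2\Big)^{1/2}\leq\sqrt{3(m-l)}.
\end{equation}
Hence $\|Y_0+Y_1\|^2\leq l+3(m-l)\leq3m$, and $1+\sum_{i<m}f_i\leq\sqrt{3m}$. Set $m=4$. \qed

\section{Robustness: Proof of Lemma~\ref{lem:W}}\label{app:robust}

We use the Heisenberg form~\eqref{eq:dil}, and in this appendix write $A_j:=Z_j$ and $B_j:=Z_{m+j}$ for $j\in[m]$. These are Hermitian unitaries. Attaching the pointers of App.~\ref{app:entropy} one at a time gives the unit vectors
\begin{equation}
\Psi_0=\psi,\qquad\Psi_j=\tfrac1{\sqrt2}\big(\ket0_j\otimes\Psi_{j-1}+\ket1_j\otimes A_j\Psi_{j-1}\big).
\end{equation}
For $i\leq j$, let $G_{ij}:=\sigma_x^{(i)}\sigma_z^{(i+1)}\cdots\sigma_z^{(j)}$, which acts on the pointers and commutes with all $A$'s and $B$'s. Define
\begin{equation}
\delta_{ij}:=\|(B_i-G_{ij})\Psi_j\|,\qquad w_{ij}:=1-c_j+c_{ij},
\end{equation}
with the convention $c_{jj}:=0$. Then $W=\sum_{i\leq j}w_{ij}$, and Eq.~\eqref{eq:fG} gives $\delta_{im}^2=2(1-f_i)$ for $i<m$. We bound $\delta_{ij}$ by induction on $j$.

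\emph{Observed correlators.} Tracing the pointers out of $\Psi_{j-1}$ gives the state after measurements at $t_1,\dots,t_{j-1}$ whose outcomes are ignored. Hence, for $i<j$,
\begin{equation}
c_j=\operatorname{Re}\bra{\Psi_{j-1}}A_jB_j\ket{\Psi_{j-1}},\qquad
c_{ij}=\tfrac12\operatorname{Re}\bra{\Psi_{j-1}}A_j(B_j+B_iB_jB_i)\ket{\Psi_{j-1}},
\end{equation}
and the first formula also holds for $j=1$. It follows that the norms
\begin{equation}
\alpha_j:=\|(A_j-B_j)\Psi_{j-1}\|,\qquad\beta_{ij}:=\|(B_iA_j+B_jB_i)\Psi_{j-1}\|
\end{equation}
satisfy $\alpha_j^2=2-2c_j$ and $\beta_{ij}^2=2-2c_j+4c_{ij}$. Therefore
\begin{equation}\label{eq:ab}
\alpha_j^2=2w_{jj},\qquad\alpha_j^2+\beta_{ij}^2=4w_{ij}\quad(i<j).
\end{equation}
In particular, all $w_{ij}$ are nonnegative.

\emph{Base case.} We have
\begin{equation}
(B_i-G_{ii})\Psi_i=\tfrac1{\sqrt2}\big(\ket0_i\otimes(B_i-A_i)\Psi_{i-1}+\ket1_i\otimes B_i(A_i-B_i)\Psi_{i-1}\big),
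\end{equation}
so $\delta_{ii}=\alpha_i\leq2\sqrt{w_{ii}}$.

\emph{Induction step.} For $j>i$, abbreviate $G=G_{i,j-1}$ and $\delta=\delta_{i,j-1}$. Then
\begin{equation}
(B_i-G_{ij})\Psi_j=\tfrac1{\sqrt2}\big(\ket0_j\otimes(B_i-G)\Psi_{j-1}+\ket1_j\otimes(B_i+G)A_j\Psi_{j-1}\big).
\end{equation}
The first component has norm $\delta$. The second has norm at most $\beta_{ij}+\delta+\alpha_j$, by the identity
\begin{equation}
(B_i+G)A_j=(B_iA_j+B_jB_i)-B_j(B_i-G)+G(A_j-B_j).
\end{equation}
The triangle inequality in $\mathbb{R}^2$ and Eq.~\eqref{eq:ab} now give
\begin{equation}
\delta_{ij}\leq\sqrt{\frac{\delta^2+(\delta+\alpha_j+\beta_{ij})^2}2}\leq\delta+\frac{\alpha_j+\beta_{ij}}{\sqrt2}\leq\delta_{i,j-1}+2\sqrt{w_{ij}}.
\end{equation}

Thus $\delta_{im}\leq2\sum_{j=i}^m\sqrt{w_{ij}}$, and the Cauchy--Schwarz inequality gives $\delta_{im}^2\leq4m\sum_{j=i}^mw_{ij}$. We conclude that
\begin{equation}
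\eta=\frac1{4m}\sum_{i=1}^{m-1}\delta_{im}^2\leq\sum_{i\leq j}w_{ij}=W.
\end{equation}
\qed

\end{document}
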